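\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\range}{range}

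\title{A Local-to-Global Theorem for Nonconvex-Concave\\
Minimax Problems on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Descent ascent methods for minimax problems on Riemannian manifolds find
stationary points, but such points can be arbitrarily poor. We prove a global
guarantee for nonconvex-concave problems whose primal functions have a
quantitative strict saddle property. For a suitable dual regularizer,
\emph{every} second-order stationary point of the regularized value function
yields a global saddle point, up to an error bounded by Talagrand's $\gamma_2$
functional of the dual domain. This is an approximate minimax theorem without
geodesic convexity, and it is sharp for every finite metric up to a constant
factor and an additive diameter. It covers all bilinear problems on Grassmann
manifolds and on products of rectangular Stiefel manifolds. For fair principal
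component analysis with $m$ groups whose covariances have norm at most one, the
error is $\sqrt{2\log m}$, whatever the dimension and the rank. A single-loop
algorithm approaches this error at the rate $\mathcal O(1/k)$ from any starting
point, and it is NP-hard to improve the error by more than a constant factor. For
the $\alpha$-fair version of the problem, we show that $2\alpha$ extra dimensions
are necessary and sufficient for every local optimum to match the global optimum
of the original rank.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper studies the global solution of Riemannian minimax problems
\begin{equation}\label{prob}
\min_{x\in\M}\,\max_{y\in\mathcal E_2}\ \bigl\{F(x,y):=g(x,y)-h(y)\bigr\}.
\end{equation}
Here $\M$ is a smooth submanifold of a Euclidean space $\mathcal E_1$, and $h$ is
a proper closed convex function on a Euclidean space $\mathcal E_2$ whose domain
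$\Y$ is compact. The function $g$ is twice continuously differentiable near
$\M\times\Y$, and $g(x,\cdot)$ is concave on $\Y$. The choice
$g(x,y)=f(x)+\ip{\mathcal A(x)}{y}$ gives the nonconvex-linear problem of Xu,
Jiang, Liu, and So \cite{XJLS}. Their Riemannian alternating descent ascent (RADA)
framework finds an $\varepsilon$-stationary point in
$\mathcal O(\varepsilon^{-3})$ iterations by decreasing a quadratically
regularized value function.

In applications, and in the experiments of \cite{XJLS}, a solution is judged by
its objective value. Stationarity does not control this value. We therefore ask:
\emph{when is a local solution of \eqref{prob} close to globally optimal, and how
close can it be guaranteed to be?}

\subsection{Motivating Applications}

Let $\Gr(d,r)$ be the Grassmann manifold of rank-$r$ orthogonal projections of
$\R^d$, and let $\St(d,r)=\{X\in\R^{d\times r}\mid X^\top X=I_r\}$ be the Stiefel
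manifold. We always take $1\le r<d$.

\begin{enumerate}
\item \textbf{Fair principal component analysis (FPCA).} Given covariance
matrices $B_1,\dots,B_m\succeq0$ of $m\ge2$ groups, one seeks the subspace that
retains the most variance for the worst-off group \cite{Samadi,Tanti,XJLS}:
\begin{equation}\label{fpca}
\mathrm{OPT}_r:=\max_{P\in\Gr(d,r)}\ \min_{1\le i\le m}\ \ip{B_i}{P}.
\end{equation}
After a sign change this is \eqref{prob} with $\Y$ the simplex $\Delta_m$. We
write $\Lambda:=\max_i\|B_i\|_2$ and assume $\Lambda>0$. The problem is NP-hard
even for $r=1$ \cite{Tanti}.

\item \textbf{Distributionally robust PCA.} The list $B_1,\dots,B_m$ is replaced
by a compact convex set $\Y$ of covariance matrices, and $g(P,B)=-\ip{B}{P}$. The
polyhedral case is studied in \cite{Stable,Fries}.

\item \textbf{Worst-case linear design.} One minimizes the largest of $m$ affine
functions over a Stiefel manifold or a product of spheres. Examples are max-min
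dispersion on a sphere, worst-case orthogonal Procrustes fitting, and the design
of unit-modulus signals.
\end{enumerate}

In each case $F(\cdot,y)$ is nonconvex but has no spurious local minimizers.
Maximizing over $y$ destroys this property. Proposition~\ref{prop:example} gives
FPCA instances in which a strict local solution attains an arbitrarily small
fraction of $\mathrm{OPT}_r$. The same point is a strict local minimizer of the
RADA value function when the regularization parameter is small.

\subsection{Related Works}

The complexity of finding stationary points is now well developed. In Euclidean
space, matching upper and lower bounds for nonconvex-concave problems appear in
\cite{PZL,WGY}. On manifolds, the results of \cite{XJLS} have been extended to
concave dual problems and to retraction-free methods \cite{XieLi,Aybat}. These
results do not bound the global suboptimality of the output. Global guarantees on
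manifolds are available under geodesic convexity, through the minimax theorem of
Zhang, Zhang, and Sra \cite{ZZS}. However, a geodesically convex function on a
compact connected manifold is constant, so that theory excludes the applications
above.

For FPCA, the general guarantees that we know of come from solving and rounding a
semidefinite program (SDP); see Table~\ref{tab}. Tantipongpipat et al.\
\cite{Tanti} showed that the SDP is exact for two groups. For general $m$ their
bounds grow like $\sqrt m$. Zalcberg and Wiesel \cite{ZW} proved that the
landscape is benign when the groups are mutually orthogonal vectors. Beyond such
cases, small duality gaps and good performance of local methods have been observed
numerically \cite{Matakos,Fries,XJLS}. Logarithmic dependence on the number of
constraints is known for randomized SDP rank reduction \cite{SYZ}, but that result
does not preserve the constraint $P\preceq I$ and does not concern local optima.

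The closest precedents for our theorem are the Grothendieck-type inequalities of
Montanari \cite{Montanari} and Mei et al.\ \cite{MMMO}, recently extended by Liu,
Ma, and Zhang \cite{LMZ}. They bound the suboptimality of second-order stationary
points of certain factorized SDPs; see also \cite{BVB}. We borrow from them the
idea of summing the Hessian over a family of tangent directions. Balancing the
range of a smoothed maximum against its second derivative is a familiar device in
smoothing \cite{Nesterov}, online learning \cite{ALST}, and discrepancy theory
\cite{PV}. The Gaussian smoothing estimate used below is from \cite{ALST}, and
multiscale exponential weights appear in \cite{GG}. What is new here, to our
knowledge, is the passage from the landscapes of the individual functions
$F(\cdot,y)$ to that of the minimax problem, together with its sharp error.

\begin{table}[t]
\centering\small
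\caption{Worst-case global guarantees for FPCA with $m$ groups and rank $r$. SOSP
means second-order stationary point of a regularized objective.}\label{tab}
\medskip
\begin{tabular}{l|l|l}
\hline
Work & Applies to & Guarantee\\ \hline
\cite{XJLS,XieLi,Aybat} & stationary points & none\\ \hline
\cite{ZW} & local optima & exact, for orthogonal rank-one groups\\ \hline
\cite{Tanti} & rounded SDP solution & additive error $\mathcal O(\sqrt m)\Lambda$\\
 & & ratio $1-\mathcal O(\sqrt m/r)$\\
 & & ratio $1$ with $\mathcal O(\sqrt m)$ extra dimensions\\ \hline
This paper & every SOSP & additive error $\sqrt{2\log m}\,\Lambda$ (optimal order)\\
 & & ratio $1-\mathcal O(\sqrt{\log m/r})$\\
 & & ratio $1-\varepsilon$ with $\mathcal O(\varepsilon^{-1}\log m)$ extra dimensions\\ \hline
\end{tabular}
\end{table}

\subsection{Our Contributions}

\begin{itemize}
\item We prove a local-to-global theorem for \eqref{prob}
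(Theorem~\ref{thm:main}). Its hypothesis is a quantitative strict saddle property
of $F(\cdot,y)$ for each fixed $y$, recorded by a seminorm $\p$ on the dual space.
It gives a dual regularizer for which every second-order stationary point of the
value function is within $4\gamma_2(\Y,\p)$ of the global optimum, and even of the
dual optimum. Explicit regularizers give the Gaussian width for Euclidean $\p$ and
$\sqrt{\log m}$ for the simplex.

\item We verify the hypothesis for all bilinear problems on Grassmann manifolds
and on products of Stiefel manifolds, with no genericity or distributional
assumption on the data.

\item For FPCA we obtain the guarantees in Table~\ref{tab}. We give a single-loop
algorithm that converges globally to the additive guarantee, with an iteration
bound independent of $d$ (Theorem~\ref{thm:rate}). For $\alpha$-fair PCA we
determine the exact worst-case ratio of local optima (Theorem~\ref{thm:alpha} and
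Proposition~\ref{prop:example}).

\item We show that the bounds are optimal in two senses. The $\gamma_2$ functional
is attained as a duality gap for every finite metric, up to a constant factor and
an additive diameter (Theorem~\ref{thm:gap}). Moreover, additive error
$c\sqrt{\log m}\,\Lambda$ is NP-hard for FPCA (Theorem~\ref{thm:np}). Thus,
unless $\mathrm P=\mathrm{NP}$, local optimization has the best possible
worst-case additive error among polynomial-time methods, up to a constant factor.
\end{itemize}

\subsection{Organization}

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:framework} proves
the main theorem, and Section~\ref{sec:verify} verifies its hypothesis.
Section~\ref{sec:fpca} treats FPCA and the algorithm. Section~\ref{sec:lower}
contains the lower bounds, and Section~\ref{sec:conclusion} concludes.

\section{Notation and Preliminaries}\label{sec:prelim}

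The manifold $\M$ carries the induced metric, and $\grad$, $\Hess$, and $\Exp$
denote the Riemannian gradient, Hessian, and exponential map. At a critical point,
$\Hess\varphi(x)[\xi,\xi]$ equals the second derivative of $\varphi$ along any
smooth curve through $x$ with velocity $\xi$. We write $\|\cdot\|$ for the
Euclidean or Frobenius norm, $\|\cdot\|_2$ for the operator norm, $e_i$ for the
coordinate vectors, and $t_+=\max\{t,0\}$. For symmetric $C$, let
$\spr(C)=\lambda_{\max}(C)-\lambda_{\min}(C)$. Logarithms are natural unless a
base is shown.

The primal and dual functions of \eqref{prob} are
\[
\Phi(x):=\max_{y\in\Y}F(x,y),\qquad \Psi(y):=\inf_{x\in\M}F(x,y).
\]
We assume that $\Psi$ is finite on $\Y$, and we put $\Phi^*=\inf_\M\Phi$ and
$\Psi^*=\sup_\Y\Psi$. Then $\Psi(y)\le\Psi^*\le\Phi^*\le\Phi(x)$. Let
$J(x,y):\mathrm T_x\M\to\mathcal E_2$ be the differential of
$x\mapsto\nabla_yg(x,y)$. In the nonconvex-linear case it is the differential of
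$\mathcal A$.

\begin{definition}
A point $x\in\M$ is a \emph{second-order stationary point} (SOSP) of
$\varphi:\M\to\R$ if
\[
\limsup_{s\downarrow0}\ s^{-2}\bigl(\varphi(\Exp_x(s\xi))-\varphi(x)\bigr)\ge0
\qquad\text{for all }\xi\in\mathrm T_x\M .
\]
\end{definition}

Every local minimizer is an SOSP. For $C^2$ functions the definition says that
$\grad\varphi(x)=0$ and $\Hess\varphi(x)\succeq0$. If $\varphi$ is smooth on
$\Gr(d,r)$ and $X$ is an SOSP of $X\mapsto\varphi(XX^\top)$ on $\St(d,r)$, then
$XX^\top$ is an SOSP of $\varphi$, because curves through $XX^\top$ lift to curves
through $X$. Our Grassmann results therefore also apply in the Stiefel
parametrization of \cite{XJLS}.

For a compact set $T\subset\mathcal E_2$, let $\sigma_T(z)=\max_{t\in T}\ip zt$.
The Gaussian width is $w(T)=\mathbb E\,\sigma_T(N)$, where $N$ is a standard
Gaussian vector. For a set $T$ with a pseudometric $\mathsf d$, Talagrand's
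functional \cite{Talagrand} is
\[
\gamma_2(T,\mathsf d)=\inf\ \sup_{t\in T}\ \sum_{n\ge0}2^{n/2}\diam\bigl(A_n(t)\bigr).
\]
The infimum is over admissible sequences, that is, increasingly fine partitions
$\mathcal P_n$ of $T$ with $|\mathcal P_0|=1$ and $|\mathcal P_n|\le2^{2^n}$. Here
$A_n(t)$ is the cell of $\mathcal P_n$ containing $t$. For a seminorm $\p$, the
notation $\gamma_2(T,\p)$ refers to $\mathsf d(s,t)=\p(s-t)$.

\section{Proposed Local-to-Global Framework}\label{sec:framework}

\subsection{Escape Seminorms and Regularized Value Functions}

Our hypothesis says that the suboptimality of a critical point of $F(\cdot,y)$ is
matched by negative curvature. The seminorm measures how strongly the directions
of negative curvature disturb the maximizing player.

\begin{definition}\label{def:escape}
A seminorm $\p$ on $\mathcal E_2$ is an \emph{escape seminorm} for \eqref{prob} if
the following holds. For every $y\in\Y$ and every critical point $x$ of
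$F(\cdot,y)$, there is a finite, possibly empty, family $\xi_j\in\mathrm T_x\M$
such that
\begin{align}
F(x,y)-\Psi(y)&\le-\sum_j\Hess_xF(x,y)[\xi_j,\xi_j],\label{E1}\\
\sum_j\ip{J(x,y)\xi_j}{e}^2&\le\p(e)^2\qquad\text{for all }e\in\mathcal E_2.\label{E2}
\end{align}
\end{definition}

If every $F(\cdot,y)$ is geodesically convex on a complete connected manifold,
then $\p=0$ is an escape seminorm. The strict saddle property \cite{Ge} gives
another example. Suppose that $\|J(x,y)\|_2\le L_{xy}$ and that
$F(x,y)-\Psi(y)\le D$. Suppose also that, at each critical point which is not a
global minimizer, the Hessian has $n$ eigenvalues at most $-\nu<0$. Multiplying
the corresponding orthonormal eigenvectors by $\sqrt{D/(n\nu)}$ shows that
\begin{equation}\label{strict}
\p(e)=L_{xy}\sqrt{D/(n\nu)}\ \|e\|
\end{equation}
is an escape seminorm.

Given a convex regularizer $\omega$, consider the value function
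\[
\Phi_\omega(x):=\max_{y\in\Y}\ \{F(x,y)-\omega(y)\}.
\]
RADA uses a quadratic $\omega$ whose size vanishes with $\varepsilon$. We keep the
size of $\omega$ fixed and adapt its shape to $\Y$ and $\p$.

\begin{definition}\label{def:smoothing}
A convex $C^2$ function $S:\mathcal E_2\to\R$, with conjugate $\omega=S^*$, is an
\emph{$(a,b)$-smoothing} of $(\Y,\p)$ if:
\begin{itemize}
\item[(a)] $\Y\subseteq\dom\omega$, $\ri\Y\cap\ri\dom\omega\ne\emptyset$, and
$\sup_\Y\omega-\inf_\Y\omega\le a$;
\item[(b)] $\sum_j\nabla^2S(z)[w_j,w_j]\le b$ for every $z\in\mathcal E_2$ and
every finite family $w_j\in\mathcal E_2$ such that
$\sum_j\ip{w_j}{e}^2\le\p(e)^2$ for all $e$.
\end{itemize}
\end{definition}

\subsection{Global Optimality Bounds}

\begin{lemma}\label{lem:transfer}
Let $\p$ be an escape seminorm, let $S$ be an $(a,b)$-smoothing of $(\Y,\p)$, and
let $\omega=S^*$. If $x$ is an SOSP of $\Phi_\omega$ and $y$ attains the maximum
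in $\Phi_\omega(x)$, then $\Phi(x)-\Psi(y)\le a+b$.
\end{lemma}

\begin{proof}
The optimality of $y$ gives $\nabla_yg(x,y)\in\partial(h+\omega)(y)$. By
Definition~\ref{def:smoothing}(a) and the sum rule \cite[Theorem 23.8]{Rock}, we
may write $\nabla_yg(x,y)=q+z$ with $q\in\partial h(y)$ and
$z\in\partial\omega(y)$. Hence $y=\nabla S(z)$ and $\omega(y)=\ip zy-S(z)$.

Let $x'\in\M$ and $\Delta=\nabla_yg(x',y)-\nabla_yg(x,y)$. For $y'\in\Y$, the
concavity of $g(x',\cdot)$ and the convexity of $h$ give
\[
F(x',y')\le F(x',y)+\ip{z+\Delta}{y'-y}.
\]
Subtract $\omega(y')$, use $\ip{z+\Delta}{y'}-\omega(y')\le S(z+\Delta)$, and
maximize over $y'$. Since $\Phi_\omega(x)=F(x,y)-\omega(y)$, we obtain
\[
\Phi_\omega(x')-\Phi_\omega(x)\le F(x',y)-F(x,y)
+S(z+\Delta)-S(z)-\ip{\nabla S(z)}{\Delta}.
\]
Now take $x'=\Exp_x(s\xi)$ and write $J=J(x,y)$, so that $\Delta=sJ\xi+o(s)$. The
right-hand side becomes
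\[
s\ip{\grad_xF(x,y)}{\xi}
+\frac{s^2}{2}\Bigl(\Hess_xF(x,y)[\xi,\xi]+\nabla^2S(z)[J\xi,J\xi]\Bigr)+o(s^2).
\]
Because $x$ is an SOSP, it follows that $\grad_xF(x,y)=0$ and
\[
-\Hess_xF(x,y)[\xi,\xi]\le\nabla^2S(z)[J\xi,J\xi]
\qquad\text{for all }\xi\in\mathrm T_x\M.
\]
Sum this over the family in Definition~\ref{def:escape}. By \eqref{E1},
\eqref{E2}, and Definition~\ref{def:smoothing}(b), we get $F(x,y)-\Psi(y)\le b$.
Finally, $\Phi(x)\le\Phi_\omega(x)+\sup_\Y\omega\le F(x,y)+a$.
\end{proof}

It remains to construct good smoothings. The next lemma does so for an arbitrary
geometry, by nesting log-sum-exp functions along a chaining tree.

\begin{lemma}\label{lem:chain}
Let $T$ be a finite subset of the affine hull of $\Y$ with $\Y\subseteq\conv T$
and $\gamma_2(T,\p)>0$. Then $(\Y,\p)$ has an $(a,b)$-smoothing with
$a+b\le2\gamma_2(T,\p)$.
\end{lemma}

\begin{proof}
Fix $n_0\ge1$ with $2^{2^{n_0}}\ge|T|$, and let $\eta>0$. Choose an admissible
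sequence whose value is at most $\gamma_2(T,\p)+\eta$. We may assume that
$\mathcal P_{n_0}$ consists of singletons. Regard cells at different levels as
different nodes of a tree, and put $\delta_B=\diam(B)+\eta$.

For $\{t\}\in\mathcal P_{n_0}$, set $S_{\{t\}}(z)=\ip zt$. For $B\in\mathcal P_n$
with $n<n_0$, set
\[
S_B(z)=\lambda_B\log\sum_{C}\exp\bigl(S_C(z)/\lambda_B\bigr),
\qquad\lambda_B=\tfrac12\,2^{-n/2}\delta_B,
\]
where $C$ ranges over the cells of $\mathcal P_{n+1}$ contained in $B$. Each $S_B$
is smooth and convex. For $B\in\mathcal P_n$, let
$\Gamma_B=\max_{t\in B}\sum_{l=n}^{n_0-1}2^{l/2}\delta_{A_l(t)}$. Fix a family
$w_j$ as in Definition~\ref{def:smoothing}(b). We claim that
\begin{equation}\label{induct}
\sigma_B\le S_B\le\sigma_B+(\log2)\Gamma_B,\qquad
\nabla S_B\in\conv B,\qquad
\sum_j\nabla^2S_B[w_j,w_j]\le\Gamma_B .
\end{equation}
This is clear at level $n_0$. Suppose that it holds for the children of
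$B\in\mathcal P_n$, and note that $\Gamma_B=2^{n/2}\delta_B+\max_C\Gamma_C$. There
are at most $2^{2^{n+1}}$ children, so
\[
0\le S_B-\max_CS_C\le\lambda_B2^{n+1}\log2=(\log2)\,2^{n/2}\delta_B .
\]
This proves the first claim. Let $\pi_C$ be the probability weights proportional
to $\exp(S_C/\lambda_B)$. Then $\nabla S_B=\sum_C\pi_C\nabla S_C$, which proves
the second claim, and
\[
\nabla^2S_B[w,w]=\sum_C\pi_C\nabla^2S_C[w,w]
+\frac1{2\lambda_B}\sum_{C,C'}\pi_C\pi_{C'}\ip{w}{\nabla S_C-\nabla S_{C'}}^2 .
\]
Both gradients lie in $\conv B$, so $\p(\nabla S_C-\nabla S_{C'})\le\delta_B$.
Summing over $w=w_j$ gives the bound
$\max_C\Gamma_C+\delta_B^2/(2\lambda_B)=\Gamma_B$. This proves \eqref{induct}.

Take $S=S_T$, the function at the root. Conjugating the first claim shows that
$\dom\omega=\conv T$ and that $-(\log2)\Gamma_T\le\omega\le0$ on this set. Since
$T$ and $\Y$ have the same affine hull, $\ri\Y\subseteq\ri\conv T$. Thus $S$ is a
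$((\log2)\Gamma_T,\Gamma_T)$-smoothing. As $\eta\downarrow0$, we have
$\Gamma_T\le\gamma_2(T,\p)+\mathcal O(\eta)$. Since $1+\log2<2$, a small $\eta$
gives the result.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\p$ be an escape seminorm for \eqref{prob}. In each case below, there is a
convex regularizer $\omega$, depending only on $\Y$, $\p$, and the stated
constants, with the following property. Every SOSP $x$ of $\Phi_\omega$ and every
$y$ attaining the maximum in $\Phi_\omega(x)$ satisfy
\[
\Phi(x)-\Psi(y)\le E .
\]
In particular, $\Phi(x)\le\Phi^*+E$. If $\M$ is compact, then also
$\Phi^*-\Psi^*\le E$.
\begin{itemize}
\item[(i)] If $\Y=\Delta_m$ with $m\ge2$, and $\p(e_i)\le R$ for all $i$ and some
$R>0$, then $E=2R\sqrt{\log m}$. One may take
$\omega(y)=\lambda\sum_iy_i\log y_i$ with $\lambda=R/\sqrt{\log m}$.
\item[(ii)] If $\p\le L\|\cdot\|$ for some $L>0$, then $E=2L\,w(\Y)$.
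\item[(iii)] If $\gamma_2(\Y,\p)>0$, then $E=4\gamma_2(\Y,\p)$. If moreover
$\Y=\conv T$ with $T$ finite, one may take $E=2\gamma_2(T,\p)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:transfer}, it suffices to find a smoothing with $a+b\le E$. The
statement for compact $\M$ then follows by taking $x$ to be a global minimizer of
the continuous function $\Phi_\omega$.

(i) Let $S(z)=\lambda\log\sum_i e^{z_i/\lambda}$. Its conjugate is the stated
$\omega$, so $a=\lambda\log m$. With $\pi=\nabla S(z)\in\Delta_m$, we have
$\nabla^2S(z)[w,w]\le\lambda^{-1}\sum_i\pi_i\ip w{e_i}^2$. Hence
$b=R^2/\lambda$, and $a+b=2R\sqrt{\log m}$.

(ii) Let $S(z)=\mathbb E\,\sigma_\Y(z+LN)$, which is smooth and convex. Jensen's
inequality and subadditivity give $\sigma_\Y\le S\le\sigma_\Y+Lw(\Y)$. Therefore
$\dom\omega=\Y$ and $a=Lw(\Y)$. The gradient of $\sigma_\Y$ exists almost
everywhere and lies in $\Y$. Differentiating the Gaussian density gives
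\[
\tr\nabla^2S(z)=L^{-1}\,\mathbb E\ip{N}{\nabla\sigma_\Y(z+LN)}\le w(\Y)/L .
\]
A family as in Definition~\ref{def:smoothing}(b) satisfies
$\sum_jw_jw_j^\top\preceq L^2I$. Since $\nabla^2S\succeq0$, we may take
$b=Lw(\Y)$.

(iii) The polytope case is Lemma~\ref{lem:chain}. In general, fix $y_0\in\ri\Y$
and put $\Y'=y_0+2(\Y-y_0)$. Then $\Y$ is a compact subset of $\ri\Y'$, so there
is a finite $T\subset\Y'$ with $\Y\subseteq\conv T$ \cite[Theorem 20.4]{Rock}. Now
apply Lemma~\ref{lem:chain} and use
$\gamma_2(T,\p)\le\gamma_2(\Y',\p)=2\gamma_2(\Y,\p)$.
\end{proof}

Three remarks are in order. First, \eqref{strict} and part (ii) give the error
$2L_{xy}\sqrt{D/(n\nu)}\,w(\Y)$ for strict saddle problems. It decreases as the
saddle points acquire more descent directions. Second, the shape of $\omega$
matters in this argument. For the simplex, the quadratic choice
$S(z)=\|z\|^2/(2\lambda)$ gives $a=\lambda/2$ and $b=mR^2/\lambda$, hence only
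$E=R\sqrt{2m}$. Third, for the maximum of finitely many smooth functions, the
function $\Phi_\omega$ in (i) is the usual smooth log-sum-exp. Standard
second-order Riemannian methods \cite{BAC} then apply to it directly.

\section{Verification of the Escape Condition}\label{sec:verify}

In this section we consider bilinear problems
\begin{equation}\label{bilinear}
g(x,y)=\ip{C_0+\mathcal C(y)}{x},
\end{equation}
where $\mathcal C:\mathcal E_2\to\mathcal E_1$ is linear. For these problems,
$\ip{J\xi}{e}=\ip{\mathcal C(e)}{\xi}$.

\subsection{Grassmann Manifolds}

Here $\mathcal E_1$ is the space of symmetric $d\times d$ matrices. Let
$P\in\Gr(d,r)$ and $P^\perp=I-P$. For unit vectors $u\in\range P$ and
$v\in\ker P$, rotating $u$ toward $v$ gives the curve
\begin{equation}\label{rot}
P_{u,v}(\theta)=P+\sin\theta\cos\theta\,(uv^\top+vu^\top)
+\sin^2\theta\,(vv^\top-uu^\top)\in\Gr(d,r).
\end{equation}
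Since $PCv=P(C-cI)v$ for every scalar $c$, each symmetric $C$ satisfies
\begin{equation}\label{spread}
\|PCv\|\le\tfrac12\spr(C).
\end{equation}

\begin{lemma}\label{lem:gap}
Let $G$ be symmetric. Let $u_1,\dots,u_r$ be an orthonormal basis of $\range P$
consisting of eigenvectors of $PGP$, with eigenvalues $\mu_j$. Let
$\tau=\min\{v^\top Gv\mid v\in\ker P,\ \|v\|=1\}$. Then
\[
\ip GP-\min_{Q\in\Gr(d,r)}\ip GQ\le\sum_{j=1}^r(\mu_j-\tau)_++r\|P^\perp GP\|_2 .
\]
\end{lemma}

\begin{proof}
Since $\tr P=\tr Q$, we may replace $G$ by $G-\tau I$ in $\ip{G}{P-Q}$. This gives
\[
\ip G{P-Q}=\sum_j(\mu_j-\tau)(1-u_j^\top Qu_j)
-\ip{P^\perp(G-\tau I)P^\perp}{Q}-2\ip{P^\perp GP}{P^\perp QP}.
\]
The sum is at most $\sum_j(\mu_j-\tau)_+$. The next inner product is nonnegative,
because both matrices are positive semidefinite. For the last term, $P^\perp GP$
has rank at most $r$, and
$\|P^\perp QP\|_2=\|P^\perp(Q-\frac12I)P\|_2\le\frac12$.
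\end{proof}

\begin{proposition}\label{prop:grass}
For \eqref{bilinear} on $\Gr(d,r)$, the function
$\p(e)=\spr(\mathcal C(e))/\sqrt2$ is an escape seminorm.
\end{proposition}

\begin{proof}
Let $G=C_0+\mathcal C(y)$, and let $P$ be a critical point of $\ip G\cdot$.
Differentiating along \eqref{rot} shows that $P^\perp GP=0$. Use the notation of
Lemma~\ref{lem:gap}, and let $v$ attain $\tau$. For each $j$ with $\mu_j>\tau$,
put $\xi_j=(u_jv^\top+vu_j^\top)/\sqrt2$. By \eqref{rot}, the Hessian takes the
value $\tau-\mu_j$ at $\xi_j$. Lemma~\ref{lem:gap} therefore gives \eqref{E1}. By
\eqref{spread},
\[
\sum_j\ip{\mathcal C(e)}{\xi_j}^2=2\sum_j\bigl(u_j^\top\mathcal C(e)v\bigr)^2
\le2\|P\mathcal C(e)v\|^2\le\tfrac12\spr(\mathcal C(e))^2,
\]
which is \eqref{E2}.
\end{proof}

For distributionally robust PCA over any compact convex set $\Y$ of covariance
matrices, we may take $\p=\sqrt2\|\cdot\|_2$. Theorem~\ref{thm:main}(iii) then
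gives the error $4\sqrt2\,\gamma_2(\Y,\|\cdot\|_2)$.

\subsection{Products of Stiefel Manifolds}

\begin{proposition}\label{prop:stiefel}
Consider \eqref{bilinear} on $\M=\prod_l\St(d_l,r_l)$, and write
$\mathcal C=(\mathcal C_l)_l$. Then an escape seminorm is given by
\[
\p(e)^2=\sum_l\frac{2}{d_l-r_l}\,\|\mathcal C_l(e)\|^2 .
\]
\end{proposition}

\begin{proof}
For fixed $y$ the objective is separable, so it suffices to treat one factor
$\St(d,r)$. A critical point $X$ of $\ip G\cdot$ satisfies $G=XH$ with $H$
symmetric. Let $q_j$ be orthonormal eigenvectors of $H$, with eigenvalues
$\eta_j$. The minimum of $\ip G\cdot$ is minus the sum of the singular values of
$G$, namely $-\sum_j|\eta_j|$. Hence $X$ has suboptimality $2\sum_j(\eta_j)_+$.

Let $v_1,\dots,v_{d-r}$ be an orthonormal basis of $(\range X)^\perp$. The curve
$X+((\cos\theta-1)Xq_j+\sin\theta\,v_i)q_j^\top$ lies in $\St(d,r)$ and has
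velocity $v_iq_j^\top$. The second derivative of $\ip G\cdot$ along it is
$-\eta_j$. Take the vectors $\sqrt{2/(d-r)}\,v_iq_j^\top$ for all $i$ and all $j$
with $\eta_j>0$. They satisfy \eqref{E1} with equality. Since the matrices
$v_iq_j^\top$ are orthonormal, \eqref{E2} follows from Bessel's inequality.
\end{proof}

For example, for the maximum of $m$ affine functions on $\St(d,r)$ whose linear
parts have norm at most one, Theorem~\ref{thm:main}(i) gives the error
$2\sqrt{2\log m/(d-r)}$.

\section{Global Guarantees for Fair PCA}\label{sec:fpca}

\subsection{Additive and Multiplicative Guarantees}

\begin{corollary}\label{cor:fpca}
Let $\lambda=\Lambda/\sqrt{2\log m}$. Every SOSP $P\in\Gr(d,r)$ of
$\lambda\log\sum_i\exp(-\ip{B_i}{P}/\lambda)$ satisfies
\[
\min_i\ip{B_i}P\ \ge\ \mathrm{OPT}_r-\sqrt{2\log m}\,\Lambda .
\]
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:grass} with $\mathcal C(y)=-\sum_iy_iB_i$. Since
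$\spr(B_i)\le\Lambda$, Theorem~\ref{thm:main}(i) applies with $R=\Lambda/\sqrt2$.
\end{proof}

The bound does not depend on $d$ or $r$, whereas $\mathrm{OPT}_r$ can be as large
as $r\Lambda$. When $\mathrm{OPT}_r$ is small compared with $\Lambda$, a
scale-invariant smoothing is preferable. For $\alpha>0$, let
$\phi_\alpha(t)=t^{1-\alpha}/(1-\alpha)$, with $\phi_1=\log$. The
\emph{$\alpha$-fair welfare} of $Z\succeq0$ is the power mean
\[
W_\alpha(Z)=\phi_\alpha^{-1}\Bigl(\frac1m\sum_{i=1}^m\phi_\alpha(\ip{B_i}Z)\Bigr),
\]
extended by continuity when some $\ip{B_i}Z$ vanishes. It is positively
homogeneous. The case $\alpha=1$ is the Nash social welfare studied in
\cite{Tanti}, and the limit $\alpha\to\infty$ is \eqref{fpca}.

\begin{theorem}\label{thm:alpha}
Let $2\alpha<k<d$. Let $P\in\Gr(d,k)$ be an SOSP of
$-\sum_i\phi_\alpha(\ip{B_i}\cdot)$ with $\ip{B_i}P>0$ for all $i$. Then, for
every $r$,
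\[
W_\alpha(P)\ \ge\ \min\Bigl\{1,\frac{k-2\alpha}{r}\Bigr\}
\max_{Q\in\Gr(d,r)}W_\alpha(Q).
\]
In particular, if $k\ge r+2\alpha$, then $P$ is at least as good as the global
optimum of rank $r$.
\end{theorem}

\begin{proof}
Put $z_i=\ip{B_i}P$, $y_i=\phi_\alpha'(z_i)$, and $G=\sum_iy_iB_i\succeq0$. Note
that $\phi_\alpha''(z_i)=-\alpha y_i/z_i$. The first-order condition along
\eqref{rot} gives $P^\perp GP=0$. The second-order condition, followed by the
Cauchy--Schwarz inequality for $B_i\succeq0$, gives
\[
v^\top Gv-u^\top Gu\le2\alpha\sum_i\frac{y_i}{z_i}(u^\top B_iv)^2
\le2\alpha\sum_iy_i\,(v^\top B_iv)\,\frac{u^\top B_iu}{z_i}.
\]
Let $v$ be a top eigenvector of $G$ on $\ker P$, with eigenvalue $\tau\ge0$. Let
$u_1,\dots,u_k$ be an orthonormal eigenbasis of $G$ on $\range P$, with
eigenvalues $\mu_j$. Sum the inequality over the $u_j$ with $\mu_j<\tau$. Since
$\sum_{j=1}^ku_j^\top B_iu_j=z_i$, we obtain
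\[
\sum_j(\tau-\mu_j)_+\le2\alpha\tau .
\]
Now let $0\preceq Z\preceq I$ with $\tr Z\le k-2\alpha$. Then
\[
\ip GZ\le\sum_j(\mu_j-\tau)_++\tau(k-2\alpha)
=\ip GP+\sum_j(\tau-\mu_j)_+-2\alpha\tau\le\ip GP .
\]
By concavity,
$\sum_i\phi_\alpha(\ip{B_i}Z)\le\sum_i\phi_\alpha(z_i)+\ip G{Z-P}$. Hence
$W_\alpha(Z)\le W_\alpha(P)$. Take $Z=\min\{1,(k-2\alpha)/r\}\,Q$ and use
homogeneity.
\end{proof}

\begin{corollary}\label{cor:mult}
Let $P$ be as in Theorem~\ref{thm:alpha}.
\begin{itemize}
\item[(i)] If $k=r$ and $\alpha=1+\sqrt{(r\log m)/2}$, then
$\min_i\ip{B_i}P\ge\bigl(1-2\sqrt{2\log m/r}-2/r\bigr)\mathrm{OPT}_r$.
\item[(ii)] If $\varepsilon\in(0,1)$, $\alpha=1+\varepsilon^{-1}\log m$, and
$k\ge r+2\alpha$, then $\min_i\ip{B_i}P\ge(1-\varepsilon)\mathrm{OPT}_r$.
\end{itemize}
\end{corollary}

\begin{proof}
For $\alpha>1$,
$\min_i\ip{B_i}Z\le W_\alpha(Z)\le m^{1/(\alpha-1)}\min_i\ip{B_i}Z$. Combine this
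with Theorem~\ref{thm:alpha} and $m^{-1/(\alpha-1)}\ge1-\log m/(\alpha-1)$.
\end{proof}

The ratio in (i) is of better order than the ratio in \cite{Tanti} when
$m\gg r\log m$. It remains informative for $m$ exponential in $r$.

\subsection{A Single-Loop Algorithm and Its Iteration Complexity}

We now make the additive guarantee constructive. Consider
\[
\Phi(P)=\max_{1\le i\le m}\{\ip{C_i}P+c_i\},\qquad P\in\Gr(d,r),\qquad
\spr(C_i)\le1 .
\]
This is \eqref{prob} with $F(P,y)=\sum_iy_i(\ip{C_i}P+c_i)$ on $\Y=\Delta_m$, and
it includes FPCA with $C_i=-B_i/\Lambda$. Put
\[
\beta=\sqrt{2\log m},\qquad K=(1+\beta)^3,\qquad
\widehat\Phi(P)=\frac1\beta\log\sum_ie^{\beta(\ip{C_i}P+c_i)} .
\]
Like RADA, Algorithm~1 alternates a regularized ascent step with a descent step on
the value function. The descent step is a single plane rotation. It follows either
the gradient or one of the escape directions from Proposition~\ref{prop:grass}.

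\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm 1.} Input $P_0\in\Gr(d,r)$ and $\delta\ge0$. For
$k=0,1,\dots$, with $P=P_k$:
\begin{enumerate}
\item Let $y\in\Delta_m$ be proportional to
$(e^{\beta(\ip{C_i}P+c_i)})_i$, and let $G=\sum_iy_iC_i$.
\item Let $\sigma=\|P^\perp GP\|_2$. Choose unit vectors $\bar u\in\range P$ and
$\bar v\in\ker P$ with $\bar u^\top G\bar v=-\sigma$. Form
$P_{\bar u,\bar v}(\bar\theta)$ with $\bar\theta=\arcsin(\sigma/(2+\beta))$.
\item With $u_j,\mu_j,\tau$ as in Lemma~\ref{lem:gap}, find a unit vector
$v\in\ker P$ with $v^\top Gv\le\tau+\delta$. Choose $j$ to maximize
\[
\rho_j=\mu_j-v^\top Gv-2\beta\sum_iy_i(u_j^\top C_iv)^2 ,
\]
and let $\rho=(\rho_j)_+$. Form $P_{u_j,v}(\pm\theta)$ with
$\theta=\arcsin\sqrt{\rho/K}$.
\item Let $P_{k+1}$ be the one of these three points with the least value of
$\widehat\Phi$.
\end{enumerate}}}
\medskip

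The angles are well defined, because $\sigma\le\frac12$ and $\rho\le1$. We first
prove a sufficient decrease property.

\begin{lemma}\label{lem:decrease}
Each iteration satisfies
$\widehat\Phi(P_{k+1})\le\widehat\Phi(P_k)-\max\{\sigma,\rho\}^2/(2K)$.
\end{lemma}

\begin{proof}
Consider a rotation $P'=P_{u,v}(\theta)$ with $0\le\theta\le\pi/2$. Write
$s=\sin\theta$, $\ell_i=u^\top C_iv$, and $q_i=v^\top C_iv-u^\top C_iu$. Then
$|\ell_i|\le\frac12$, $|q_i|\le1$, and
\[
\widehat\Phi(P')-\widehat\Phi(P)=\frac1\beta\log\sum_iy_ie^{\beta D_i},\qquad
D_i:=\ip{C_i}{P'-P}=2s\cos\theta\,\ell_i+s^2q_i .
\]
We use Hoeffding's lemma in the following form. If real numbers $t_i$ lie in an
interval of length $\ell$, then
$\beta^{-1}\log\sum_iy_ie^{\beta t_i}\le\sum_iy_it_i+\beta\ell^2/8$.

In Step~2 we have $s=\sigma/(2+\beta)\le\frac14$, so $\cos\bar\theta\ge\frac34$.
The matrix $P'-P$ has eigenvalues $s$ and $-s$, and its other eigenvalues vanish.
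Hence $|D_i|\le s$. The change in $\widehat\Phi$ is therefore at most
\[
-\tfrac32s\sigma+s^2+\tfrac12\beta s^2=-\frac{\sigma^2}{2+\beta}
\le-\frac{\sigma^2}{2K}.
\]

In Step~3 we may assume $\rho>0$. By the concavity of the logarithm and
$\cosh t\le e^{t^2/2}$, the average change over the two signs is at most
\[
\frac1\beta\log\sum_iy_ie^{\beta s^2q_i}\cosh(2\beta s\cos\theta\,\ell_i)
\le\frac1\beta\log\sum_iy_ie^{\beta s^2(q_i+2\beta\ell_i^2)} .
\]
The numbers $q_i+2\beta\ell_i^2$ lie in $[-1,1+\beta/2]$, and their $y$-average is
$-\rho$. Since $s^2=\rho/K$ and $\beta(4+\beta)^2\le16K$, Hoeffding's lemma bounds
the last expression by
\[
-s^2\rho+\frac{\beta(4+\beta)^2}{32}s^4\le-s^2\rho+\frac K2s^4
=-\frac{\rho^2}{2K}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:rate}
For every initial point and every $k\ge1$, Algorithm~1 satisfies
\[
\Phi(P_k)\le\Psi^*+\sqrt{2\log m}+r\delta
+\frac{8\,(1+\sqrt{2\log m})^3\,r^2}{k}.
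\]
In particular, with $\delta=1/r$, it reaches additive error
$\mathcal O(\sqrt{\log m})$ in $\mathcal O(r^2\log m)$ iterations.
\end{theorem}

\begin{proof}
At iteration $k$, the definition of $y$ gives
\[
\widehat\Phi(P)=F(P,y)-\frac1\beta\sum_iy_i\log y_i
\le F(P,y)+\frac{\log m}{\beta}=F(P,y)+\frac\beta2 .
\]
By the choice of $v$ and $\rho$, and by \eqref{spread},
\[
\sum_j(\mu_j-\tau)_+\le r(\rho+\delta)+2\beta\sum_iy_i\|PC_iv\|^2
\le r(\rho+\delta)+\frac\beta2 .
\]
Lemma~\ref{lem:gap} now yields $F(P,y)-\Psi(y)\le r(\rho+\sigma+\delta)+\beta/2$.
Thus
\[
\epsilon_k:=\widehat\Phi(P_k)-\Psi^*-\beta-r\delta\le2r\max\{\sigma,\rho\}.
\]
By Lemma~\ref{lem:decrease},
$\epsilon_{k+1}\le\epsilon_k-(\epsilon_k)_+^2/(8Kr^2)$. If $\epsilon_k>0$, then
all earlier terms are positive, and
$1/\epsilon_{j+1}\ge1/\epsilon_j+1/(8Kr^2)$ for $j<k$. Hence
$\epsilon_k\le8Kr^2/k$. Finally, $\Phi\le\widehat\Phi$.
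\end{proof}

For $\delta>0$, the Lanczos method with a random start finds $v$ with high
probability from $\mathcal O(1+\delta^{-1/2}\log d)$ products with $G$ \cite{KW}.
The rest of an iteration uses $\mathcal O(r)$ products with each $C_i$ and linear
algebra on $d\times r$ matrices. No SDP is solved. If a stationary point of the
original problem is also wanted, one can start RADA from $P_k$. With the proximal
parameters set to zero, the iterates of RADA-PGD remain in the level set
$\{\Phi\le\Phi(P_k)+\varepsilon/4\}$ \cite[Section 4.1]{XJLS}. The final point is
then both $\varepsilon$-stationary and nearly globally optimal.

\section{Optimality of the Bounds}\label{sec:lower}

\subsection{The Functional $\gamma_2$ Is Necessary}

We use the tree form of the majorizing measure theorem
\cite[Section 3.1]{Talagrand}; see \cite{BDOS} for a constructive treatment. It
gives a universal $c_0>0$ such that every finite metric space $(T,\mathsf d)$
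contains a rooted tree of nested subsets with the following properties. The leaves
are singletons, and each internal node $V$ carries a number $\delta_V>0$. Distinct
children of $V$ are at distance at least $\delta_V$, and
$\delta_{V'}\le\delta_V/4$ for each internal child $V'$ of $V$. Writing $\deg V$
for the number of children, every root-to-leaf path satisfies
\begin{equation}\label{tree}
\sum_{V\text{ internal, on the path}}\delta_V\sqrt{\log\deg V}
\ \ge\ c_0\,\gamma_2(T,\mathsf d).
\end{equation}

\begin{theorem}\label{thm:gap}
There are universal constants $c_1,c_2>0$ with the following property. For every
finite metric space $(T,\mathsf d)$, there is a bilinear instance of \eqref{prob}
on a product of spheres, with $\Y$ the simplex indexed by some $T'\subseteq T$,
such that:
\begin{itemize}
\item[(i)] it has an escape seminorm with $\p(e_s-e_t)\le\mathsf d(s,t)$ for all
$s,t\in T'$;
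\item[(ii)] $\Phi^*-\Psi^*\ge c_1\gamma_2(T,\mathsf d)-c_2\diam(T)$.
\end{itemize}
\end{theorem}

For this instance, Theorem~\ref{thm:main}(iii) gives
$\Phi^*-\Psi^*\le2\gamma_2(T,\mathsf d)$. Since
$\Phi(x)-\Psi(y)\ge\Phi^*-\Psi^*$ for every pair $(x,y)$, no regularizer can
improve that theorem beyond a constant factor once $\gamma_2$ exceeds a large
multiple of the diameter.

\begin{proof}
Take the tree above, and let $T'$ be its set of leaves. Call $V$ \emph{large} if
$\deg V\ge25$, and then put $n_V=\lfloor\log_5\deg V\rfloor\ge2$. The unit sphere
of $\R^{n_V}$ has a $\frac12$-net with at most $5^{n_V}$ points. We can thus
assign unit vectors $\theta_C$ to the children $C$ of $V$ so that
$\max_C\ip{\theta_C}{x}\ge\frac78$ for every unit vector $x$.

Let $\M$ be the product of the spheres $\St(n_V,1)$ over the large nodes. If there
are none, let $\M$ be a circle. For $t\in T'$, define
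\[
\mathcal A_t(x)=\frac13\sum_{V\ni t,\ V\text{ large}}
\delta_V\sqrt{n_V-1}\ \ip{\theta_{C(V,t)}}{x_V},
\]
where $C(V,t)$ is the child of $V$ that contains $t$. Let
$F(x,y)=\sum_ty_t\mathcal A_t(x)$, and take $\p$ from
Proposition~\ref{prop:stiefel}. If the paths to $s$ and $t$ separate at $V$, then
\[
\p(e_s-e_t)^2\le\frac29\Bigl(4+2\sum_{j\ge1}16^{-j}\Bigr)\delta_V^2
\le\delta_V^2\le\mathsf d(s,t)^2 .
\]
This proves (i).

Since $F(-x,y)=-F(x,y)$, we have $\Psi^*\le0$. Given $x$, descend the tree,
choosing at each large node a child with $\ip{\theta_C}{x_V}\ge\frac78$. The
resulting path gives
\[
\Phi(x)\ge\frac7{24}\sum_{V\text{ large, on the path}}\delta_V\sqrt{n_V-1}.
\]
For large nodes, $n_V-1\ge\frac14\log_5\deg V$. A node with at least two children
has $\delta_V\le\diam(T)$, so the remaining nodes contribute at most
$\frac43\sqrt{\log24}\,\diam(T)$ to \eqref{tree}. This proves (ii).
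\end{proof}

\subsection{Computational Hardness}

A duality gap does not by itself rule out better algorithms. The next theorem
does. Its proof is in the spirit of the hardness result for discrepancy in
\cite{CNN}. We use the following result of Feige \cite{Feige}. Consider 3CNF
formulas in which each clause has three distinct variables and each variable
occurs in exactly five clauses. For some $\epsilon_0\in(0,1)$, it is NP-hard to
distinguish satisfiable formulas from those in which every assignment violates at
least an $\epsilon_0$ fraction of the clauses.

\begin{theorem}\label{thm:np}
There is a universal $c>0$ such that the following is NP-hard. Given rational
matrices $0\preceq B_1,\dots,B_m\preceq I_d$ and $r=d/2$, distinguish
$\mathrm{OPT}_r=r/2$ from $\mathrm{OPT}_r\le r/2-c\sqrt{\log m}$.
\end{theorem}

\begin{proof}
Take a formula as above with $n$ variables and $N=5n/3$ clauses. Let $d$ be the
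least power of $4$ with $d\ge2(n+2N)$, so that $d\le21N$. Put $r=d/2$ and
$k=\log_2d$. For $P\in\Gr(d,r)$, let $W=2P-I$, let $w$ be the diagonal of $W$, and
let $W^\circ$ be $W$ with its diagonal set to zero. Since $W$ is orthogonal,
$\|W^\circ\|^2=\sum_i(1-w_i^2)$.

Assign one coordinate of $w$ to each variable, with $+1$ meaning true, and two
slack coordinates to each clause. For clause $l$, let $R_l(w)$ be the sum of its
three literals and its two slack coordinates, minus $1$. For a sign assignment,
the slack signs can be chosen to give $R_l=0$ if the clause is satisfied. If it is
violated, then $|R_l|\ge2$ for all slack signs. Let $H$ be the $d\times d$
Sylvester--Hadamard matrix. We define two families of tests, each closed under
negation.

\emph{Diagonal tests.} These are $\pm\sum_{l\le N}H_{il}R_l(w)$ for $1\le i\le d$.
The columns of $H$ are orthogonal, so the largest of these tests is at least
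$\|R(w)\|$.

\emph{Off-diagonal tests.} Partition $\{1,\dots,d\}$ into sets $I_1,\dots,I_k$ of
size at most $2d/k$. Let $\Omega$ be a multiset of $d^4$ vectors in $\{\pm1\}^d$
whose uniform distribution is $4$-wise independent and unbiased. For example, use
one output bit of the polynomials of degree at most three over $\mathbb F_d$. For
$s,s'\in\Omega$, put
\[
X_b=d^{-1/2}\sum_{i\in I_b}\sum_{j\ne i}s_is'_jH_{ij}W_{ij},\qquad1\le b\le k .
\]
The tests are $\sum_b\zeta_bX_b$ for $s,s'\in\Omega$ and $\zeta\in\{\pm1\}^k$.

Let $W_b^\circ$ consist of the rows of $W^\circ$ indexed by $I_b$. For independent
uniform $s,s'\in\Omega$, the first four moments of $X_b$ are the same as for fully
independent signs. Hence $\mathbb EX_b^2=\|W_b^\circ\|^2/d$. Bonami's lemma for
quadratic polynomials \cite[Section 9.1]{ODonnell} gives
$\mathbb EX_b^4\le81(\mathbb EX_b^2)^2$. By H\"older's inequality,
\[
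\mathbb E|X_b|\ge\frac{(\mathbb EX_b^2)^{3/2}}{(\mathbb EX_b^4)^{1/2}}
\ge\frac{\|W_b^\circ\|}{9\sqrt d}.
\]
Also $\|W_b^\circ\|^2\le|I_b|\le2d/k$. The largest off-diagonal test is therefore
at least
\begin{equation}\label{offdiag}
\sum_b\mathbb E|X_b|\ge\frac{1}{9\sqrt d}\cdot\frac{\|W^\circ\|^2}{\sqrt{2d/k}}
=\frac{\sqrt k\,\|W^\circ\|^2}{9\sqrt2\,d}.
\end{equation}

\emph{Size of the tests.} A diagonal test has the form $\ip DW-\kappa$, where $D$
is diagonal, $\|D\|_2\le5$, and $|\tr D+\kappa|\le6N\le3r$. On $\Gr(d,r)$ it
equals $\ip CP$ with $C=2D-r^{-1}(\tr D+\kappa)I$, so $\|C\|_2\le13$. An
off-diagonal test has the form $\ip UW$, where $U$ is an orthogonal matrix with
its diagonal set to zero. It equals $\ip CP$ with $C=U+U^\top$, so $\|C\|_2\le4$.
In total there are $m=2d+d^9$ rational matrices $C_i$, computable in polynomial
time, and $\log m=\Theta(k)$. Put $B_i=(13I-C_i)/26$. Then
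$0\preceq B_i\preceq I$ and
\[
\min_i\ip{B_i}P=\frac r2-\frac1{26}\max_i\ip{C_i}P\le\frac r2 .
\]

\emph{Satisfiable formulas.} Choose signs with $R(w)=0$. At most $d/2$ coordinates
are used, so the others can be chosen to give $\sum_iw_i=0$. The diagonal matrix
$W$ with these entries corresponds to a point of $\Gr(d,r)$ at which all tests
vanish. Hence $\mathrm{OPT}_r=r/2$.

\emph{Far from satisfiable formulas.} Fix any $P$, and let $\hat w$ be a sign
vector nearest to $w$. Then $\|R(\hat w)\|\ge2\sqrt{\epsilon_0N}$. The linear part
of $R$ has at most five entries $\pm1$ in each row and column, so its operator
norm is at most $5$. Moreover,
$\|w-\hat w\|^2=\sum_i(1-|w_i|)^2\le\|W^\circ\|^2$. Consequently,
\[
\|R(w)\|\ge\sqrt{\epsilon_0N}\qquad\text{or}\qquad
\|W^\circ\|^2\ge\epsilon_0N/25 .
\]
Recall that $N\ge d/21\ge k/21$. In the first case a diagonal test is at least a
universal multiple of $\sqrt k$. In the second case \eqref{offdiag} gives the same
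conclusion for an off-diagonal test. Hence
$\mathrm{OPT}_r\le r/2-c\sqrt{\log m}$.
\end{proof}

\subsection{The Exact Rank Threshold and the Need for Regularization}

\begin{proposition}\label{prop:example}
Let $k,r\ge1$, $d=k+r$, and $\eta\in(0,1)$. Consider the $m=2kr$ matrices
$B=aa^\top$ with $a=\sqrt\eta\,e_j\pm e_{k+l}$, where $1\le j\le k$ and
$1\le l\le r$. Let $P\in\Gr(d,k)$ be the projection onto the first $k$
coordinates. Every group receives $\eta$ under $P$ and $1$ under
$I-P\in\Gr(d,r)$. Moreover:
\begin{itemize}
\item[(i)] if $\eta>(k-2\alpha)/r$, then $P$ is a strict local maximizer of
$W_\alpha$;
\item[(ii)] $P$ is a strict local maximizer of $\min_i\ip{B_i}\cdot$;
\item[(iii)] if $k=r$ and $0<\lambda<4\eta r/(1-\eta)$, then $P$ is a strict local
minimizer of the quadratically regularized value function
$\max_{y\in\Delta_m}\{-\sum_iy_i\ip{B_i}\cdot-\frac\lambda2\|y\|^2\}$.
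\end{itemize}
\end{proposition}

\begin{proof}
The points near $P$ are the projections onto the range of
$\bigl[\begin{smallmatrix}I\\ V\end{smallmatrix}\bigr]$ for small
$V\in\R^{r\times k}$. At such a point the group $(j,l,\pm)$ receives
\[
z_{jl\pm}=\eta\pm2\sqrt\eta\,V_{lj}-\eta\|Ve_j\|^2+\|V^\top e_l\|^2
+\mathcal O(\|V\|^3).
\]
The linear terms prove (ii). Up to $\mathcal O(\|V\|^3)$, the mean $\bar z$ of
these numbers and their squared deviation are
\[
\bar z=\eta+\frac{k-\eta r}{kr}\|V\|^2,\qquad
\sum_i(z_i-\bar z)^2=8\eta\|V\|^2 .
\]
Using $\phi_\alpha''(\eta)=-\alpha\phi_\alpha'(\eta)/\eta$, we obtain
\[
\frac1m\sum_i\phi_\alpha(z_i)=\phi_\alpha(\eta)
+\phi_\alpha'(\eta)\frac{k-\eta r-2\alpha}{kr}\|V\|^2+\mathcal O(\|V\|^3),
\]
which proves (i). For (iii), the maximizing $y$ lies in the relative interior of
$\Delta_m$ when $V$ is small. The value function then equals
\[
-\bar z+\frac1{2\lambda}\sum_i(z_i-\bar z)^2-\frac\lambda{2m}
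=\text{const}+\Bigl(\frac{4\eta}{\lambda}-\frac{1-\eta}{r}\Bigr)\|V\|^2
+\mathcal O(\|V\|^3).\qedhere
\]
\end{proof}

Part (i) shows that the factor in Theorem~\ref{thm:alpha} is exact. In particular,
the condition $k\ge r+2\alpha$ is necessary as well as sufficient. Parts (ii) and
(iii), with $k=r$ and small $\eta$, show that a local solution with little or no
regularization can attain an arbitrarily small fraction of the optimum. On the
same instances, Corollary~\ref{cor:mult}(i) guarantees the fraction
$1-\mathcal O(\sqrt{\log r/r})$.

\section{Concluding Remarks}\label{sec:conclusion}

We have shown that a benign landscape for each function $F(\cdot,y)$ passes to the
minimax problem after regularization. The price is measured by the $\gamma_2$
functional of the dual domain. For FPCA, this gives local methods a global
guarantee whose order no polynomial-time method can improve unless
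$\mathrm P=\mathrm{NP}$. The results also suggest keeping the dual regularization
at a fixed size until a second-order stationary point is reached, and only then
letting it vanish.

The theory has limits. It does not cover the sparse PCA model of \cite{XJLS},
since there $F(\cdot,y)$ can have local minimizers that are not global. It applies
formally to sparse spectral clustering, but the dual domain is then a
high-dimensional cube, and we do not obtain a useful bound. We have proved an
explicit global rate only for the additive guarantee on Grassmann manifolds with a
simplex as the dual domain. Rates for general escape seminorms, and the optimal
dependence on $r$ in Theorem~\ref{thm:rate}, remain open.

\end{document}
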